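# A short proof of existence and uniqueness of homogeneous steady states of the SQG equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascual-Caballo proved that for every $n\ge3$ the inviscid SQG equation has an $n$-fold symmetric steady state $rf(x)$ with odd profile $f\in C^{1/2}$, and that the profile is unique up to a factor in a natural $L^2$ class. We give a short elementary proof of the full theorem. One increasing iteration yields existence and the sharp regularity together. Uniqueness follows by testing against the minimum of two solutions.

## 1. The theorem and previous work

Let $(r,x)$ be polar coordinates, with $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. A *steady state* of SQG is a function $\Theta$ such that $u=-\Lambda^{-1}\Theta$, where $\Lambda=(-\Delta)^{1/2}$, satisfies
$$
\int_{\mathbb R^2}\Theta\,\nabla^\perp u\cdot\nabla\psi=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^2).\tag{1}
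$$

Fix $n\ge3$ and put $I=(0,\pi/n)$. Let $X$ be the space of real, odd, $2\pi/n$-periodic functions in $L^2(\mathbb T)$. Restriction identifies $X$ with $L^2(I)$. Sums over $k$ always run over $k=n,2n,3n,\dots$. For $g=\sum b_k\sin kx\in X$ define
$$
Tg=\sum\lambda_kb_k\sin kx,\qquad \lambda_k=\frac{k^2-1}{k(k^2-4)}.
$$
The operator $T$ is symmetric on $L^2(I)$ and bounded from $X$ to $H^1(\mathbb T)\subset C(\mathbb T)$. In the notation of [P], $T=-\mathcal S$.

On homogeneous functions the constitutive law reads
$$
\Lambda^{-1}\big(rf(x)\big)=r^2\,Tf(x).\tag{2}
$$
This formula comes from [EJ, CCZ] and is also the starting point of [P]. The appendix rederives it for completeness. It leads to the stationary profile equation $2\,Tf\,f'=f\,(Tf)'$. As in [P], for $f\in X$ this equation means
$$
2\,(f\,Tf)'=3f\,(Tf)'\qquad\text{in distributions on }\mathbb T.\tag{3}
$$

**Theorem 1** ([P, Theorem 1.1]). *For each $n\ge3$ there is a solution $f\in X\cap C^{1/2}(\mathbb T)$ of (3) whose $n$-th Fourier coefficient is nonzero, and $\Theta=rf(x)$ is a steady state of SQG. If $q\in X$ solves (3) and $Tq$ has no zero in $I$, then $q$ is a multiple of $f$.*

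### Previous work

The only earlier proof of the full statement that I know is Pascual-Caballo's [P]. Following Okamoto, Sakajo and Wunsch [OSW], it reduces (3) to a power relation between $f$ and $Tf$. It solves that relation by a contraction argument in Thompson's metric.

Independently, Abe, Gómez-Serrano and Jeong [AGJ] constructed homogeneous steady states for the generalized SQG family, including odd $C^{1/2}$ profiles for (3). Hou, Qin and Song [HQS] recently constructed steady states of the related generalized De Gregorio equation, where $\lambda_k=1/k$, for every positive transport parameter. Both constructions are variational and are followed by $L^p$ and Hölder regularity bootstraps. Neither existence theorem asserts uniqueness.

### What is new

The contribution here is the proof. Beyond the properties of $T$ noted above, it needs only the two facts in the Lemma below. They replace the steps of [P] as follows.

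| Step | In [P] | Here |
|---|---|---|
| Positivity of $T$ | Explicit kernel, induction on Clausen-type series, monotonicity lemmas | Partial fractions show that $T$ is a positive mixture of Poisson integrals |
| Existence | Contraction on a cone, using two-sided boundary estimates for a singular integral | An increasing iteration from $\lambda_n\sin nx$ |
| $C^{1/2}$ regularity | A separate $L^p$ and Hölder bootstrap | A bound preserved by the iteration |
| Uniqueness | Regularity and two-sided boundary estimates for every competing solution | An integrating factor and the symmetry of $T$ |

I keep the power relation of [OSW, P, AGJ]. The integrating factor in Step 3 shortens an argument of [P]. Monotone iteration and testing positive solutions against one another are classical tools for sublinear equations; see [K, BO, BK]. No theorem from these sources is used in the proof. Besides basic real analysis, it uses only the maximum principle for harmonic functions and the integral formula for the conjugate function.

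Section 2 is the entire proof of Theorem 1. Section 3 is a supplement that recovers the other theorems of [P].

## 2. Proof of Theorem 1

Write $[g]=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^{1/2}$. A continuous $g\in X$ vanishes at $0$, so $\|g\|_\infty\le\sqrt\pi\,[g]$.

**Lemma.** *Let $g\in X$.*

*(a) If $g\ge0$ on $I$, then $Tg\ge0$ on $I$.*

*(b) If $g\in C^{1/2}(\mathbb T)$, then $\|(Tg)'\|_\infty\le C[g]$, where $C$ is an absolute constant.*

*Proof.* (a) For $k\ge3$, partial fractions give
$$
\lambda_k=\frac{3}{8(k-2)}+\frac1{4k}+\frac{3}{8(k+2)}=\int_0^1t^k\,w(t)\,dt,\qquad w(t)=\frac{3t^{-3}+2t^{-1}+3t}{8}>0.\tag{4}
$$
Nonnegative functions in $C_c^\infty(I)$ are dense among the nonnegative functions in $L^2(I)$. We may therefore assume that $g=\sum b_k\sin kx$ is smooth, so that $\sum|b_k|<\infty$.

In polar coordinates $(t,x)$, the function $G(t,x)=\sum b_kt^k\sin kx$ is harmonic in the sector $\{0<t<1,\ x\in I\}$ and continuous on its closure. It vanishes on the two straight sides and equals $g\ge0$ on the arc. By the maximum principle, $G\ge0$ in the sector. Integrating term by term, we get
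$$
Tg(x)=\int_0^1G(t,x)\,w(t)\,dt\ge0\qquad(x\in I).
$$

(b) Since $k\lambda_k=1+3/(k^2-4)$, for almost every $x$ we have
$$
(Tg)'(x)=\frac1{2\pi}\int_0^\pi\big(g(x+y)-g(x-y)\big)\cot\frac y2\,dy+\sum\frac{3b_k}{k^2-4}\cos kx.\tag{5}
$$
Here the integral is the classical conjugate-function formula for $\sum b_k\cos kx$; see [Z]. Its integrand is at most $[g]\sqrt{2y}\cdot 2/y$ in absolute value, which is integrable. The series is bounded by a constant times $[g]$, because $|b_k|\le2\|g\|_\infty\le2\sqrt\pi\,[g]$. ∎

### Step 1. Construction and regularity

Let $\sigma(s)=\operatorname{sgn}(s)\sqrt{|s|}$. This function is odd and increasing, and $|\sigma(s)-\sigma(t)|^2\le2|s-t|$. Define $f_j\in X$ by
$$
f_0=\lambda_n\sin nx,\qquad f_{j+1}=\sigma(Tf_j).
$$
On $I$ we have $f_1=\lambda_n\sqrt{\sin nx}\ge f_0$. By (a) and induction, $f_{j+1}\ge f_j$ on $I$ for all $j$. By (b),
$$
[f_{j+1}]^2\le2\,\|(Tf_j)'\|_\infty\le2C\,[f_j],
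$$
so $[f_j]\le M:=\max\{2C,[f_0]\}$ for all $j$.

The sequence is thus uniformly bounded, and monotone on $I$. By symmetry it converges pointwise on $\mathbb T$, and hence in $L^2$, to some $f\in X$ with $[f]\le M$. Then $Tf_j\to Tf$ uniformly, and so
$$
f=\sigma(Tf)\ \text{ on }\mathbb T,\qquad f\ge\lambda_n\sqrt{\sin nx}>0\ \text{ on }I.\tag{6}
$$
In particular $\int_If\sin nx\,dx>0$, so the $n$-th Fourier coefficient of $f$ is nonzero. Since $f(0)=0$, the lower bound also shows that the Hölder exponent $1/2$ is sharp.

### Step 2. The equations hold

The function $F(s)=\frac23|s|^{3/2}$ is $C^1$, with $F'=\sigma$. By (b), $v=Tf$ is Lipschitz. By (6), $2fv=3F(v)$. The chain rule gives $2(fv)'=3\sigma(v)v'=3fv'$, which is (3).

By (2), the stream function of $\Theta=rf(x)$ is $u=-r^2v(x)$. It is locally Lipschitz on $\mathbb R^2$, and $\Theta=-\sigma(u)$ by (6). Hence $\Theta\,\nabla^\perp u=-\nabla^\perp\big(F(u)\big)$ is divergence free in distributions. This is (1).

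### Step 3. Uniqueness

Let $q\in X$ solve (3), and suppose that $v=Tq$ has no zero in $I$. Since $v$ is continuous, after replacing $q$ by $-q$ if necessary we have $v>0$ on $I$.

By (3), $(qv)'=\frac32qv'\in L^1$, so $qv$ has an absolutely continuous representative. The function $v^{-3/2}$ is locally absolutely continuous on $I$. By the product rule,
$$
\big(qv\cdot v^{-3/2}\big)'=\tfrac32\,qv'\,v^{-3/2}-\tfrac32\,qv\,v^{-5/2}v'=0\quad\text{a.e. on }I.
$$
Thus $q=c\sqrt v$ on $I$ for some constant $c$. We have $c>0$, since otherwise $q\le0$ on $I$ and (a) would give $v\le0$ there. Put $g=q/c^2$. Then, on $I$,
$$
g>0,\quad Tg=g^2,\qquad\text{and by (6)}\qquad f>0,\quad Tf=f^2.
$$

Let $m\in X$ equal $\min(f,g)$ on $I$. By (a), $Tm\le\min(Tf,Tg)=m^2$ on $I$. For either choice $h=f$ or $h=g$, the symmetry of $T$ gives
$$
\int_I m\,h^2=\int_I m\,Th=\int_I h\,Tm\le\int_I h\,m^2.
$$
So $\int_I mh\,(h-m)\le0$. Since $h\ge m>0$ on $I$, this forces $h=m$. Therefore $f=m=g$, and $q=c^2f$. Theorem 1 is proved. ∎

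## 3. Supplement: other transport parameters

Theorems 3.1–3.3 of [P] treat the equation
$$
\alpha\,(f\,Tf)'=(\alpha+1)\,f\,(Tf)'\tag{7}
$$
for $\alpha>1/2$. They cover the multiplier above and also $\lambda_k=1/k$, for which (7) is the stationary generalized De Gregorio equation. The next theorem contains these results and allows every $\alpha>0$. For $\lambda_k=1/k$, existence in this whole range is already in [HQS]. The proof of (ii) is a dual form of the variational approach of [AGJ, HQS].

**Theorem 2.** *Let $\lambda_k$ be as above with $n\ge3$, or let $\lambda_k=1/k$ with $n\ge1$. For every $\alpha>0$, equation (7) has a nonzero solution $f\in X$ with $f\ge0$ on $I$, and hence with nonzero $n$-th Fourier coefficient. Moreover:*

*(i) If $\alpha>1$, then $f\in C^{1/\alpha}(\mathbb T)$. Every solution $q\in X$ such that $Tq$ has no zero in $I$ is a multiple of $f$. Also, $f$ is the only nonzero bounded $g\in X$ with $g\ge0$ and $Tg=g^\alpha$ on $I$.*

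*(ii) If $\alpha\le1$, then $f\in C^1(\mathbb T)$. If $1/2<\alpha<1$, then $f\in C^{1,1/\alpha-1}(\mathbb T)$.*

*Proof.* The Lemma also holds for $\lambda_k=1/k$: take $w(t)=1/t$ in (4) and omit the series in (5). The proof of (b) works for any Hölder exponent in $(0,1)$, with $C$ depending on the exponent.

Now let $\sigma(s)=\operatorname{sgn}(s)|s|^{1/\alpha}$. If $f\in X$ and $f=\sigma(Tf)$, then $f\,Tf=|Tf|^{1+1/\alpha}$, and the chain rule gives (7).

(i) Run Step 1 from $f_0=\lambda_n^{1/(\alpha-1)}\sin nx$, with $[\,\cdot\,]$ now the $C^{1/\alpha}$ seminorm. On $I$ we have $f_1=\lambda_n^{1/(\alpha-1)}(\sin nx)^{1/\alpha}\ge f_0$. Also $[f_{j+1}]\le2(C[f_j])^{1/\alpha}$, which keeps $[f_j]$ bounded because $\alpha>1$. The limit $f\in C^{1/\alpha}$ is positive on $I$ and satisfies $f=\sigma(Tf)$.

In Step 3, use the integrating factor $v^{-1-1/\alpha}$. It gives $q=cv^{1/\alpha}$ with $c>0$, so $g=c^{-\alpha/(\alpha-1)}q$ satisfies $Tg=g^\alpha$ on $I$. The comparison becomes
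$$
\int_I mh\,(h^{\alpha-1}-m^{\alpha-1})\le0,
$$
and again $g=f$.

For the last assertion it suffices to show that $g>0$ on $I$, since the same comparison then applies. By approximation, the harmonic extension $G$ of $g$ is nonnegative in the sector. It is not identically zero, so it is positive there by the strong maximum principle. The formula $Tg=\int_0^1Gw\,dt$ still holds, because $\sum\lambda_k|b_k|<\infty$. Hence $g^\alpha=Tg>0$ on $I$.

(ii) For $\alpha=1$ take $f=\sin nx$. For $\alpha<1$ put $p=1+\alpha\in(1,2)$. The Hölder and Hausdorff–Young inequalities give
$$
\sum_{k>N}\lambda_k|b_k|\le C'\Big(\sum_{k>N}\lambda_k^p\Big)^{1/p}\|g\|_{L^p(I)}.
$$
So $T:L^p(I)\to C(\bar I)$ is a norm limit of finite-rank operators and is compact. It still satisfies (a), by density.

By weak compactness, $\int_I g\,Tg$ attains a maximum $\mu>0$ on the unit ball of $L^p(I)$, necessarily on the unit sphere. Since $|Tg|\le T|g|$ on $I$, we can choose a maximizer $g\ge0$. Its Euler–Lagrange equation is $Tg=\mu g^\alpha$, so $g$ is bounded. As $\alpha\ne1$, a positive multiple $f\in X$ of $g$ satisfies $f=\sigma(Tf)$.

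Here $\sigma$ is $C^1$. We obtain in turn $Tf\in H^1$, $f\in H^1$, $Tf\in H^2\subset C^1$, and $f\in C^1$.

Finally, suppose that $\gamma=1/\alpha-1\in(0,1)$. Privalov's theorem [Z] says that conjugation preserves $C^\gamma(\mathbb T)$, and the series in (5) lies in $H^2$. Thus $(Tf)'\in C^\gamma$, and $f'=\alpha^{-1}|Tf|^\gamma(Tf)'\in C^\gamma$. ∎

## Appendix: the constitutive law (2)

Let $f\in X$ be bounded and let $\Theta=rf(x)$. Interpret the Riesz potential $\Lambda^{-1}\Theta=\frac1{2\pi|\cdot|}*\Theta$ as the limit of integrals over large discs centred at the origin. After scaling,
$$
\Lambda^{-1}\Theta(r,x)=\frac{r^2}{2\pi}\lim_{R\to\infty}\int_{\mathbb T}f(x+\phi)\int_0^R\frac{\rho^2}{D}\,d\rho\,d\phi,
$$
where $c=\cos\phi$ and $D=(\rho^2-2c\rho+1)^{1/2}$. For $c\neq1$, a primitive of $\rho^2/D$ is
$$
\tfrac12(\rho+3c)D+\tfrac12(3c^2-1)\log(\rho-c+D).
$$
The inner integral therefore equals $K(\phi)+P_R(c)+O(1/R)$, uniformly in $\phi$. Here $P_R$ is a polynomial of degree at most $2$, and
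$$
K(\phi)=-\frac{3c^2-1}{2}\log(1-c)=\Big(\frac14+\frac34\cos2\phi\Big)\Big(\log2+2\sum_{j\ge1}\frac{\cos j\phi}{j}\Big).
$$
The term $P_R(c)$ contributes nothing, since $f$ has no Fourier modes of order at most $2$. The kernel $K$ is even, and for $k\ge3$
$$
\frac1{2\pi}\int_{\mathbb T}K(\phi)\cos k\phi\,d\phi=\frac1{4k}+\frac38\Big(\frac1{k-2}+\frac1{k+2}\Big)=\lambda_k.
$$
This proves (2).
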